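\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pc}{\mathbb{P}_{\circ}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ob}{\mathcal{O}}

\title{Distribution of the Cycle Lengths in Random Shift Registers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a random nonsingular feedback shift register has the cycle structure
of a random permutation is a question dating from 1959. It has been answered
for the longest cycles. We determine the joint law of all the cycle lengths
of a binary register of width $n$, with a total variation error that is
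exponentially small in $n$. This gives the mean number of cycles to within
$o(1)$, and Gaussian laws for the number of cycles and for the logarithm of
the period. The tools are overlaps of words, an entropy inequality, and
switchings.
\end{abstract}

\section{Introduction}

An old question about feedback shift registers asks how the $2^n$ states of a
register of width $n$ are divided into cycles when the feedback is chosen at
random. Golomb, Welch and Goldstein~\cite{GWG} proposed in 1959 that the cycle
lengths behave like those of a uniformly random permutation; see
also~\cite{Golomb}. The extreme cases are classical: de Bruijn~\cite{dB}
counted the registers with one cycle, and Mykkeltveit~\cite{Myk} found the
largest possible number of cycles. The strongest result we know on the typical
case is due to Arratia, Canfield and Hales~\cite{ACH}, who proved that the
longest cycle lengths, divided by $2^n$, converge to the Poisson--Dirichlet
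law. Their theorem sees only the cycles of length comparable with $2^n$.
A random permutation of $2^n$ points has about $n\log 2$ cycles, nearly all of
them much shorter, and to our knowledge even the first-order growth of the
number of cycles of a random register has remained open. Here we find the
joint law of all the lengths, without rescaling.

Along an orbit of a random permutation, each point is drawn afresh from the
unused ones. Along an orbit of a register, consecutive states share all but
one letter. The same difference separates tries from suffix trees. In that
setting Gaither and Ward~\cite{GW} write the profile as a sum of indicators
and compute its variance by sorting pairs of words according to how they
overlap, using the rarity of long self-overlaps and of two-way overlaps. We
too work with overlaps of words, in our estimates for the
coincidences between the states of a register.

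Put $N=2^n$, and let $f:\{0,1\}^{n-1}\to\{0,1\}$ be uniformly random. A
\emph{state} is a word $g=cw$ of length $n$, with first letter $c$ and
\emph{core} $w$. Its \emph{conjugate} $\bar g$ is the other state with core
$w$. The register is the permutation
\[
\pi(cw)=w\,\bigl(c\oplus f(w)\bigr)
\]
of the $N$ states. Every nonsingular binary register has this form for exactly
one $f$. \emph{Toggling} the core $w$ means changing the value $f(w)$; it
exchanges the successors of $0w$ and $1w$.

Let $u$ be a uniformly random state, independent of $f$, and let $L$ be the
length of its cycle. We write $C_j$ for the number of cycles of length $j$
that do not contain $u$. For any vector $c$ of cycle counts we put
$S(c)=\sum_j jc_j$. Since $L=N-S(C)$, the vector $C=(C_1,\dots,C_N)$
determines the whole cycle type of $\pi$.

Throughout, $n$ is large, $\TV$ is total variation distance, and $\Ot(x)$
means $O(n^Ax)$ for an absolute constant $A$.

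\section{Main Results}

Let $M_j$ be the number of primitive binary necklaces of length $j$, so that
$0\le 2^j/j-M_j=O(2^{j/2})$. Our reference variables are independent, with
\[
Z_j\sim\operatorname{Binomial}(M_j,2^{-j}),\qquad j\ge1 .
\]
The argument splits the cycles into short and long ones at the length $b$,
where
\[
s=\lceil N^{1/5}\rceil,\qquad b=7s,\qquad t=\lceil N^{9/10}\rceil .
\]
Short cycles seldom touch one another, and they are the easier part.

\begin{theorem}\label{thm:short}
Let $\Theta$ list the numbers of cycles of $\pi$ of lengths $1,\dots,b$. Then
\[
\TV\bigl(\Theta,(Z_1,\dots,Z_b)\bigr)=\Ot(N^{-1/2}),\qquad
\sum_{j\le b}\EE\,\Theta_j=\sum_{j\le b}M_j2^{-j}+\Ot(N^{-1/2}).
\]
\end{theorem}

Two cycles much longer than $\sqrt N$ should share many cores, so a different
argument is needed for the rest. We outline it before giving the main
statement.

\subsection{The Balance Equation; Methodology}

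Let $Q$ be the law of independent Poisson variables $(\xi_a)_{b<a\le N}$ with
means $1/a$, and let $1_a$ be the $a$th unit vector. Then
\begin{equation}\label{eq:balance}
(\xi_a+1)\,Q(\xi+1_a)=Q(\xi)/a .
\end{equation}
We show that the long cycles of $\pi$ nearly satisfy this equation. To do so we
count the ways to cut a cycle of length exactly $a$ out of the cycle of $u$,
and the ways to put it back.

With one toggle, the number of cuts has mean of order one, and it is not
concentrated. With three toggles the number of cuts is a large sum of
indicators. Its variance is governed by overlaps of words, and we prove that it
is small.

Joining cycles by toggles is classical~\cite{Golomb}. The ideas of comparing a
register with coin tossing, and of toggling where two orbits meet, come
from~\cite{ACH}. The double counting is an instance of the switching
method~\cite{McKay}, and conditioned independent variables are the standard
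description of cycle counts~\cite{ABT}. Our additions are a comparison with
coin tossing that holds for $N^{1-\epsilon}$ steps, and a switching that
controls lengths exactly.

\subsection{Behavior of the full cycle type}

\begin{theorem}\label{thm:main}
The total variation distance between the law of $(C_1,\dots,C_N)$ and the law
of $(Z_1,\dots,Z_N)$ conditioned on $\sum_{j\le N}jZ_j<N$ is $O(N^{-1/125})$.
\end{theorem}

We have not tried to optimize the exponent. Define $C^*$ as we defined $C$, but
for a uniformly random permutation of $N$ points. The marked cycle then has
uniform length, and Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
\PP(C^*=c)=\frac1N\prod_j\frac{1}{j^{c_j}c_j!}\qquad\text{when }S(c)<N .
\end{equation}
So $C^*$ has exactly the law in Theorem~\ref{thm:main}, with
$\operatorname{Poisson}(1/j)$ variables in place of the $Z_j$. The two models
do differ in their shortest cycles; for instance, a register has at most two
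fixed points. The next theorem says that this is the only difference.

\begin{theorem}\label{thm:couple}
The vectors $C$ and $C^*$ can be coupled so that, for every $k\ge1$,
\[
\PP\bigl(C_j\ne C_j^*\text{ for some }j>k\bigr)=O\bigl(2^{-k/2}+N^{-1/125}\bigr).
\]
\end{theorem}

\subsection{Behavior of the classical statistics}

Theorem~\ref{thm:couple} contains the Poisson--Dirichlet limit of~\cite{ACH}.
Our results also give the following laws. Let $K$ be the number of cycles of
$\pi$, and let $\operatorname{ord}\pi$ be its period, the least common multiple
of the cycle lengths.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] The law of $L$ is within $O(N^{-1/125})$, in total variation, of the
uniform law on $\{1,\dots,N\}$.
\item[(b)] With $\gamma_{\mathrm E}$ denoting Euler's constant,
\[
\EE K=n\log2+c_0+O(N^{-1/250}),\qquad
c_0=\gamma_{\mathrm E}+\sum_{j\ge1}\Bigl(\frac{M_j}{2^j}-\frac1j\Bigr)\approx0.125 .
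\]
\item[(c)] Each of the variables
\[
\frac{K-\log N}{\sqrt{\log N}}\qquad\text{and}\qquad
\frac{\log\operatorname{ord}\pi-\frac12\log^2N}{\sqrt{\frac13\log^3N}}
\]
converges in distribution to a standard normal variable.
\end{enumerate}
\end{corollary}

The remaining sections contain the proofs.

\section{An Identity for the Cycle Counts}\label{sec:identity}

A \emph{parameter vector} is an integer vector
$(\alpha_1,\alpha_2,\beta_0,\beta_1,\beta_2)$ with $s\le\alpha_i<2s$ and
$t\le\beta_i<2t$. There are $s^2t^3$ of these, and we put $\mu=s^2t^3/N^3$.
Given $a>b$, set $\alpha_3=a-\alpha_1-\alpha_2>3s$ and
\begin{gather*}
\tau_1=\beta_0,\qquad \tau_2=\tau_1+\alpha_1,\qquad \tau_3=\tau_2+\beta_2,\\
\tau_4=\tau_3+\alpha_3,\qquad \tau_5=\tau_4+\beta_1,\qquad \tau_6=\tau_5+\alpha_2 .
\end{gather*}
Note that $\tau_6<a+6t$. Let $X_a$ be the number of parameter vectors for which
\begin{equation}\label{eq:cut}
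\pi^{\tau_{l+3}}u\ \text{ is the conjugate of }\ \pi^{\tau_l}u\qquad(l=1,2,3).
\end{equation}
Next, let $\gamma$ be a cycle of length $|\gamma|>b$ that avoids $u$. Write
$g_1=\pi^{\beta_0}u$, $g_2=\pi^{\beta_1}g_1$ and $g_3=\pi^{\beta_2}g_2$. Let
$Y_\gamma$ be the number of parameter vectors for which
\begin{equation}\label{eq:join}
\bar g_1\in\gamma,\qquad \bar g_2=\pi^{\alpha_1}\bar g_1,\qquad
\bar g_3=\pi^{\alpha_2}\bar g_2 .
\end{equation}

Put $\Xi=(C_a)_{b<a\le N}$. For each value $\theta$ of $\Theta$, the measure
\[
\nu_\theta(\xi)=\PP(\Theta=\theta,\ \Xi=\xi,\ L>7t)
\quad\text{lives on}\quad
\Omega_\theta=\{\xi:S(\xi)<N-S(\theta)-7t\}.
\]
For a measure $\nu$ on a set $\Omega=\{\xi:S(\xi)\le M\}$, we measure the
failure of~\eqref{eq:balance} by
\[
\Delta(\nu)=\sum_{a>b}\Delta_a(\nu),\qquad
\Delta_a(\nu)=\sum_{\xi\,:\,\xi+1_a\in\Omega}
\bigl|(\xi_a+1)\nu(\xi+1_a)-\nu(\xi)/a\bigr| .
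\]

\begin{proposition}\label{prop:switch}
We have
\begin{equation}\label{eq:switch}
\sum_\theta\Delta(\nu_\theta)\le
\sum_{a>b}\frac1a\,\EE\Bigl[\Bigl|\frac{X_a}{\mu}-1\Bigr|;\,L>a+7t\Bigr]
+\EE\Bigl[\sum_{\gamma\not\ni u,\ |\gamma|>b}
\Bigl|\frac{Y_\gamma}{|\gamma|\mu}-1\Bigr|;\,L>7t\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $L>7t$, that $|\gamma|=a$, and that~\eqref{eq:join} holds. Toggle
the three cores of $g_1,g_2,g_3$, which are distinct. The new orbit of $u$
passes through
\[
g_1,\ \bar g_2,\ g_3,\ \bar g_1,\ g_2,\ \bar g_3
\quad\text{after}\quad\tau_1,\dots,\tau_6\text{ steps},
\]
and then follows the old cycle back to $u$. So the two cycles merge,
\eqref{eq:cut} holds, and no other cycle changes.

Conversely, suppose that $L>a+7t$ and that~\eqref{eq:cut} holds, and toggle the
three cores involved. The stretches $(\tau_1,\tau_2]$, $(\tau_5,\tau_6]$,
$(\tau_3,\tau_4]$, in this order, close up into a cycle $\gamma$ of length $a$.
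The rest forms the cycle of $u$, and~\eqref{eq:join} holds. For a fixed state
$u$ and a fixed parameter vector, these two operations are mutually inverse.

Now let $\xi+1_a\in\Omega_\theta$. Let $\mathcal A$ and $\mathcal A'$ be the
events that define $\nu_\theta(\xi)$ and $\nu_\theta(\xi+1_a)$. On $\mathcal A$
we have $L>a+7t$. All functions $f$ are equally likely, so the bijection gives
\[
\EE[X_a;\mathcal A]=\EE\Bigl[\sum_{\gamma\not\ni u,\ |\gamma|=a}Y_\gamma;\ \mathcal A'\Bigr].
\]
On $\mathcal A'$ the sum has $\xi_a+1$ terms. Divide by $a\mu$, compare each of
$X_a/\mu$ and $Y_\gamma/(a\mu)$ with $1$, and sum over $\theta$, $\xi$ and $a$.
\end{proof}

It is therefore enough to show that $X_a$ and $Y_\gamma$ are concentrated.

\section{Estimates for Word-Coincidence Probabilities}\label{sec:words}

We observe the register in one or two \emph{runs}. The first starts at $u$. The
second, if present, starts at an independent uniform state $v$. Each run writes
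the $n$ letters of its initial state, and then one new letter for each of a
prescribed number of steps. Writing the runs one after the other gives a word
$x_1\cdots x_T$. We always assume
\[
T\le N^{1-\epsilon},\qquad\epsilon=1/1000 .
\]

A position $i$ is a \emph{time} if its \emph{window} $(i-n,i]$ lies within one
run. The letters in that window form the state $e_i$. The first time of a run
is its \emph{starting time}. Let $\zeta$ be the first time at which a state is
repeated, with $\zeta=\infty$ if there is none.

A step from $e_i$ reads $f$ at the core of $e_i$. The letter it writes is
\emph{forced} if that core has been read before. All other letters, including
those of the initial states, are \emph{free}. The earlier letters determine
whether a letter is free, and given them a free letter is a fair coin toss. We
write $\Pc$ for the law under which all $T$ letters are independent fair coins.

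\subsection{Comparison with Coin Tossing}

Forced letters come from words that are extended in both possible ways, and a
few short words contain few of these. The next lemma is a relative of the bound
on irreducible common prefixes in~\cite{KMP}.

\begin{lemma}\label{lem:branch}
Take at most $r$ words, each of length at most $2n$. The number of
$w\in\{0,1\}^{n-1}$ such that both $w0$ and $w1$ occur among their factors is
at most $r\log_2(2rn)$.
\end{lemma}

\begin{proof}
Join the words into a cyclic word of length $\ell\le2rn$, and read it from a
uniform position. This gives a stationary sequence $y_1y_2\cdots$, whose
entropies in bits satisfy
\[
n\,H(y_n\mid y_1\cdots y_{n-1})\le H(y_1\cdots y_n)\le\log_2\ell .
\]
Suppose that $w$ is followed $i\ge1$ times by $0$ and $j\ge1$ times by $1$. It
contributes $\ell^{-1}\bigl(i\log_2\frac{i+j}i+j\log_2\frac{i+j}j\bigr)$ to the
conditional entropy. This increases in $i$ and in $j$, so it is at least
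$2/\ell$. Hence there are at most $\ell\log_2\ell/(2n)$ such $w$.
\end{proof}

\begin{lemma}\label{lem:coin}
Let $\Lambda$ be a set of positions covered by at most $20$ intervals of length
$n$. If the event $\mathcal E$ is determined by the letters in $\Lambda$, then
\[
\PP(\mathcal E,\ \zeta\ge\max\Lambda)\le\Ot\bigl(\Pc(\mathcal E)\bigr)+N^{-20}.
\]
\end{lemma}

\begin{proof}
Put $r=44/\epsilon$ and $D=\lceil r\log_2(2rn)\rceil$, so that $2^D=\Ot(1)$.
Let $\rho$ be the first position at which more than $D$ of the last $n$ letters
are forced, with $\rho=\infty$ if there is none. If a set $\Gamma$ of positions
is covered by $k$ intervals of length $n$, and $y\in\{0,1\}^\Gamma$, then
\begin{equation}\label{eq:mart}
\PP(x_\Gamma=y,\ \rho\ge\max\Gamma)\le2^{k(D+1)-|\Gamma|}.
\end{equation}
Indeed, the product of the factors $2\cdot\mathbf 1\{x_i=y_i\}$ over the free
positions $i\in\Gamma$ is the final value of a martingale with mean one. On the
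event in~\eqref{eq:mart} it is at least $2^{|\Gamma|-k(D+1)}$. So it remains to
prove that $\PP(\rho\le\min(\zeta,T))\le N^{-20}$.

Suppose that $\rho\le\min(\zeta,T)$. Let $U$ be the word formed by the last
$2n-1$ letters up to $\rho$, or by all of them if there are fewer. Consider one
of the $D+1$ forced letters in $(\rho-n,\rho]$, say $x_{i+1}$. The state $e_i$
is new, so its core $w$ was read earlier from $\bar e_i$. Thus $U$ contains one
of $w0,w1$, and the other is the state at an earlier time. These $D+1$ cores
are distinct, since only two states share a core.

Among the $D+1$ earlier times so obtained, select the first, then the first that
is at least $n$ later, and so on. Suppose that fewer than $r$ are selected.
Apply Lemma~\ref{lem:branch} to $U$ and to the words occupying $(p-n,p+n)$ for
the selected times $p$. It gives $D+1\le r\log_2(2rn)$, which is false.

So there are $r$ times before $\rho$, with disjoint windows, at each of which
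the state is a factor of $U$ with its last letter changed. Sum~\eqref{eq:mart}
over the choices of $U$, of the times and of the factors. The result is at most
\[
2^{2n}\bigl(Tn\,2^{D+1}/N\bigr)^r\le N^2N^{-\epsilon r/2}=N^{-20}.\qedhere
\]
\end{proof}

Two distinct windows carry the same word with $\Pc$-probability $1/N$, even if
they overlap. Applying Lemma~\ref{lem:coin} to a single run, we find
\begin{equation}\label{eq:apriori}
\PP(L\le y)=\Ot(y/N)\qquad\text{for }1\le y\le N^{1-\epsilon}-n .
\end{equation}

\subsection{Asymptotics for Separated Coincidences}

In this subsection and in Section~\ref{sec:conc}, each run has at least $10n$
steps. A pair of times $i<j$ is \emph{realized} if $e_j=\bar e_i$. A list of
pairs is \emph{separated} if its times are at distance at least $10n$ from each
other, from the starting times, and from $T$. Let $i_*$ be the starting time of
the last run, and put
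\[
\HH_0=\{\zeta\ge T\},\qquad \HH_1=\{\zeta\ge T,\ e_T=e_{i_*}\}.
\]
On $\HH_1$, the last run goes exactly once around a cycle.

\begin{lemma}\label{lem:meet}
For $\kappa\in\{0,1\}$ and a separated list of $r$ pairs, $0\le r\le6$,
\[
\PP(\text{all pairs are realized},\ \HH_\kappa)
=N^{-r-\kappa}\bigl(1+\Ot(\delta)\bigr),\qquad\delta=T/N+N^{-1/2}.
\]
\end{lemma}

\begin{proof}
Number the pairs $(i_k,j_k)$ so that $j_1<\dots<j_r$, and put $j_0=0$. If
$\kappa=1$, append the pair $(i_{r+1},j_{r+1})=(i_*,T)$, with the requirement
$e_T=e_{i_*}$. We call all these times \emph{marked}. Let $\MM_k$ be the event
that the first $k$ requirements hold, and put $p_k=\PP(\MM_k,\zeta\ge j_k)$.
Then $p_0=1$ and $\Pc(\MM_k)=N^{-k}$. The terms $N^{-20}$ from
Lemma~\ref{lem:coin} will be used $\Ot(N)$ times, so we may omit them.

\emph{An overlap rule.} Let $I$ be an interval of $\ell\le n$ positions, at
distance more than $n$ from the windows used by $\MM_k$. Let $I'\ne I$ be any
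other interval of length $\ell$. For every fixed $\omega\in\{0,1\}^\ell$,
\begin{equation}\label{eq:overlap}
\Pc(\MM_k,\ x_I=x_{I'}\oplus\omega)=N^{-k}2^{-\ell}.
\end{equation}
If the two intervals are disjoint, reveal $x_I$ last. If they overlap, both
avoid the windows of $\MM_k$, and each letter of the right-hand interval is
prescribed by an earlier letter.

\emph{Repetitions.} Since $\pi$ is a bijection, one of the two times in the
first repetition is a starting time. There are at most $3T$ such pairs of
times. For each of them, apply Lemma~\ref{lem:coin} and~\eqref{eq:overlap},
with $I$ the window of the starting time. This gives
\begin{equation}\label{eq:repeat}
\PP(\MM_k,\ j_k\le\zeta\le T)=\Ot(\delta N^{-k})\qquad(0\le k\le r).
\end{equation}

\emph{The next requirement.} Let $k<r+\kappa$ and $(i,j)=(i_{k+1},j_{k+1})$.
Put $y=e_{j-n}$. Let $z$ be the required value of $e_j$, which is $\bar e_i$
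or, for the appended pair, $e_i$. Both $y$ and $z$ are known at time $j-n$. To
pass from $y$ to $z$ in $n$ steps, the register must read the cores
\[
w_h=y_{h+2}\cdots y_n\,z_1\cdots z_h,\qquad 0\le h<n .
\]
An \emph{obstruction} is an event $\{w_h=w_{h'}\}$ with $h\ne h'$, or an event
$\{w_h\text{ is the core of }e_\tau\}$ with $\tau$ a time before $j-n$. We claim
that
\begin{equation}\label{eq:obstruct}
\sum_{\text{obstructions }\Ob}\Pc(\MM_k,\Ob)=\Ot(\delta N^{-k}).
\end{equation}
The word $yz$ is uniform and independent of $\MM_k$, so an obstruction of the
first kind contributes $2^{1-n}N^{-k}$. So does one of the second kind, if
$\tau$ is at distance at least $3n$ from every marked time, because the window
of $\tau$ is then disjoint from all the others. These terms total
$\Ot(TN^{-k-1})$.

There remain $O(n^2)$ pairs $(h,\tau)$. In each, the core of $e_\tau$ overlaps
$y$ in $n-1-h$ letters and $z$ in $h$ letters, and we keep the longer overlap.
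\begin{itemize}
\item The overlap with $y$ matches an interval ending at $j-n$ with one ending
at $\tau-h<j-n$. These are distinct, so~\eqref{eq:overlap} applies.
\item The overlap with $z$ matches $(i-n,i-n+h]$ with $(\tau-h,\tau]$. So
\eqref{eq:overlap} applies unless $\tau=i-n+h$. In that case, if $z=\bar e_i$,
the event is empty, because the first letters disagree. If $z=e_{i_*}$, that
case does not arise, because $i_*-n+h$ is not a time when $0<h<n$.
\end{itemize}
Each of these terms is $O(N^{-k-1/2})$, which proves~\eqref{eq:obstruct}.

Suppose that $\zeta\ge j-n$ and that no obstruction occurs. Then all $n$
letters needed to reach $z$ are free, so $e_j=z$ has conditional probability
exactly $1/N$. When this happens, $\zeta\ge j$, since the cores passed on the
way are new and distinct. By Lemma~\ref{lem:coin}, \eqref{eq:repeat}
and~\eqref{eq:obstruct}, the unobstructed case therefore contributes
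$N^{-1}\bigl(p_k+\Ot(\delta N^{-k})\bigr)$ to $p_{k+1}$.

For an obstruction $\Ob$ we have $\Pc(\MM_{k+1},\Ob)=N^{-1}\Pc(\MM_k,\Ob)$. By
Lemma~\ref{lem:coin} and~\eqref{eq:obstruct}, the obstructed case contributes
$\Ot(\delta N^{-k-1})$.

Induction gives $p_k=N^{-k}(1+\Ot(\delta))$. If $\kappa=1$, the desired
probability is $p_{r+1}$. If $\kappa=0$, it differs from $p_r$ by at most the
quantity in~\eqref{eq:repeat}.
\end{proof}

\section{Concentration of the Switching Counts}\label{sec:conc}

Let $\mathcal T$ be a family of separated lists, each consisting of three
pairs. Call $\mathcal T$ \emph{spread} if a uniformly chosen member has the
following two properties.
\begin{enumerate}
\item[(S1)] Each of its six times takes any given value with probability at
most $N^{-1/10}$.
\item[(S2)] For $k=1,2,3$, any $k$ specified pairs take given values with
probability at most $N^{-k-1/10}$.
\end{enumerate}

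\begin{lemma}\label{lem:var}
Let $\mathcal T$ be spread, let $R$ be the number of its members whose three
pairs are all realized, and put $\lambda=|\mathcal T|/N^3$. For
$\kappa\in\{0,1\}$,
\[
\EE\bigl[|R/\lambda-1|;\HH_\kappa\bigr]
=N^{-\kappa}\,\Ot\bigl((T/N)^{1/2}+N^{-1/20}\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:meet}, both $\PP(\HH_\kappa)$ and $\EE[R/\lambda;\HH_\kappa]$
equal $N^{-\kappa}(1+\Ot(\delta))$. Expand $\EE[R^2/\lambda^2;\HH_\kappa]$ as a
sum over two members of $\mathcal T$. The terms whose six pairs form a
separated list contribute at most $N^{-\kappa}(1+\Ot(\delta))$.

For the other terms, fix the first member. Call a time of the second member
\emph{near} if it is within $10n$ of a time of the first. Let $k$ be the number
of pairs of the second member in which both times are near. Each of its other
$3-k$ pairs has a window disjoint from all other windows involved. By
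Lemma~\ref{lem:coin}, the term has probability $\Ot(N^{-6+k-\kappa})$.

For $k\ge1$, the proportion of such second members is $\Ot(N^{-k-1/10})$
by~(S2). For $k=0$, some time is still near, and the proportion is
$\Ot(N^{-1/10})$ by~(S1). Altogether
\[
\EE\bigl[(R/\lambda-1)^2;\HH_\kappa\bigr]=N^{-\kappa}\,\Ot(T/N+N^{-1/10}),
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop:defect}
We have $\sum_\theta\Delta(\nu_\theta)=\Ot(N^{-1/60})$.
\end{proposition}

\begin{proof}
Put $a_0=\lfloor N^{29/30}\rfloor$. We bound the two terms
of~\eqref{eq:switch}, treating lengths up to $a_0$ and lengths beyond $a_0$
separately.

\emph{Cuts.} The three pairs in~\eqref{eq:cut} are
\begin{align*}
(\tau_1,\tau_4)&=(\beta_0,\ a+\beta_0+\beta_2-\alpha_2),\\
(\tau_2,\tau_5)&=(\beta_0+\alpha_1,\ a+\beta_0+\beta_1+\beta_2-\alpha_2),\\
(\tau_3,\tau_6)&=(\beta_0+\alpha_1+\beta_2,\ a+\beta_0+\beta_1+\beta_2).
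\end{align*}
Choose the parameter vector uniformly, and condition on $\alpha_1,\alpha_2$.
One time then takes a given value with probability at most $t^{-1}$, one pair
with probability at most $t^{-2}$, and two pairs with probability at most
$t^{-3}$. The three pairs together determine the parameter vector, which has
probability $s^{-2}t^{-3}\le N^{-3-1/10}$. So (S1) and (S2) hold, and they are
unaffected by shifting the times.

For $b<a\le a_0$, use one run of $a+7t$ steps. The lists are separated, and
$L>a+7t$ implies $\HH_0$. By Lemma~\ref{lem:var}, these values of $a$
contribute $\sum_a a^{-1}\Ot((a_0/N)^{1/2})=\Ot(N^{-1/60})$.

For $a>a_0$, use two runs of $7t$ steps each, from $u$ and from $v$. Let
$X(u,v)$ count the parameter vectors for which $\pi^{\tau_{l+3}-a}v$ is
conjugate to $\pi^{\tau_l}u$ for $l=1,2,3$. This count does not depend on $a$,
its lists are separated, and $X_a=X(u,\pi^au)$. As $a$ ranges over
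$a_0<a<L-7t$, the states $v=\pi^au$ are distinct, and $\HH_0$ holds for each of
them. Summing over all $N$ states $v$ instead, we bound the contribution by
\[
\frac N{a_0}\,\EE\bigl[|X(u,v)/\mu-1|;\HH_0\bigr]
=\Ot(N^{1/30-1/20})=\Ot(N^{-1/60}).
\]

\emph{Joins.} Introduce a further parameter $\alpha_0$, with
$s\le\alpha_0<2s$. Let $Y(u,v)$ count the choices of the six parameters for
which
\[
\pi^{\alpha_0+\dots+\alpha_l}v\ \text{ is the conjugate of }\
\pi^{\beta_0+\dots+\beta_l}u\qquad(l=0,1,2).
\]
Here one time takes a given value with probability at most $1/s$, and $k$ pairs
do so with probability at most $(st)^{-k}\le N^{-k-1/10}$. So the family is
spread, with $\lambda=s\mu$. Since $\sum_{v\in\gamma}Y(u,v)=sY_\gamma$,
\[
\Bigl|\frac{Y_\gamma}{|\gamma|\mu}-1\Bigr|
\le\frac1{|\gamma|}\sum_{v\in\gamma}\Bigl|\frac{Y(u,v)}{s\mu}-1\Bigr| .
\]

For $b<a\le a_0$, use a run of $7t$ steps from $u$ and a run of $a$ steps from
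$v$. The lists are separated, because $a>7s$. If $L>7t$ and $v$ lies on another
cycle, of length $a$, then $\HH_1$ holds. By Lemma~\ref{lem:var}, the cycles of
length $a$ contribute at most
\[
\frac Na\,\EE\bigl[|Y(u,v)/(s\mu)-1|;\HH_1\bigr]=\frac1a\,\Ot(N^{-1/60}).
\]
For the cycles longer than $a_0$, use two runs of $7t$ steps. Now $\HH_0$ holds,
and these cycles together contribute $(N/a_0)\,\Ot(N^{-1/20})$. Adding the four
contributions proves the proposition.
\end{proof}

\section{Derivation of the Joint Law}

We first treat the short cycles. We then turn Proposition~\ref{prop:defect}
into a total variation bound, and combine the two.

\subsection{The Short Cycles}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
For $w\in\{0,1\}^{n-1}$, let $q_d(w)$ be the probability that, after $d$ fair
letters are appended to $w$, the last $n-1$ letters again spell $w$. For
$d<n-1$ this is $2^{-d}$ if $w$ has period $d$, and $0$ otherwise. These numbers
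are terms of the autocorrelation polynomial of $w$~\cite{GO}. For $d\ge n-1$ it
is $2^{1-n}$. In all cases $\sum_wq_d(w)=1$ and $q_d(w)\le2^{-\min(d,n-1)}$.
Applying the latter bound to the larger index, we obtain
\[
V:=\sum_{\substack{1\le d,d'\le2b\\ d+d'\ge n}}\ \sum_wq_d(w)q_{d'}(w)
\le n^22^{-n/2}+8b^2/N=\Ot(N^{-1/2}).
\]

A cycle of $\pi$ of length $j$ spells a primitive necklace of length $j$, and
different cycles spell different necklaces. The \emph{cores} of a necklace are
its $j$ cyclic factors of length $n-1$. Call a primitive necklace \emph{simple}
if these are distinct; this is automatic when $j<n$. Simple necklaces are the
cycles of the de Bruijn graph counted in~\cite{Maurer}. A simple necklace
$\gamma$ is a cycle of $\pi$ exactly when $f$ takes prescribed values on its
cores, which has probability $p_\gamma=2^{-|\gamma|}$.

From now on, necklaces are primitive and have length at most $b$. Write
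$\gamma\sim\gamma'$ if $\gamma$ and $\gamma'$ are distinct simple necklaces
with a common core. In that case $|\gamma|+|\gamma'|\ge n$. Otherwise, by the
theorem of Fine and Wilf~\cite{FW}, the common core would have period
$\gcd(|\gamma|,|\gamma'|)$, and primitivity would force $\gamma=\gamma'$. A
necklace that is not simple splits at a repeated core into two closed walks, of
total length at least $n$. Since $2^dq_d(w)$ counts the closed walks of length
$d$ from $w$,
\begin{equation}\label{eq:V}
\sum_{\gamma\sim\gamma'}p_\gamma p_{\gamma'}\le V,\qquad
\sum_{\gamma\text{ not simple}}2^{-|\gamma|}\le V .
\end{equation}

Let $W$ be the expected number of states $g$ such that $g$ and $\bar g$ lie on
one cycle of length at most $2b$. Such a cycle has length at least $n$. If
$\pi^du=\bar u$ and $L=d+d'$, then the cores after $0$, $d$ and $d+d'$ steps
agree. Under $\Pc$ this has probability $2^{1-n}\sum_wq_d(w)q_{d'}(w)$. So
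Lemma~\ref{lem:coin} gives
\[
W=N\,\PP(\bar u\text{ is on the cycle of }u,\ L\le2b)=\Ot(N^{-1/2}).
\]
The expected number of cycles of length at most $b$ that are not simple is at
most $W$. With~\eqref{eq:V}, this proves the statement about means.

Let $I_\gamma$ indicate that the simple necklace $\gamma$ is a cycle of $\pi$.
If $g$ and $\bar g$ lie on different cycles of length at most $b$, toggling
their core puts them on one cycle of length at most $2b$. Hence
$\sum_{\gamma\sim\gamma'}\EE I_\gamma I_{\gamma'}\le W$.

We finish with a form of the local dependence argument of~\cite{AGG}. Take
independent indicators $I'_\gamma$ with means $p_\gamma$, independent of $f$.
Let $F$ be a function of the indicators with values in $[0,1]$, and replace the
$I_\gamma$ by the $I'_\gamma$ one at a time. The replacement at $\gamma$ changes
the mean by $\pm\EE[(I_\gamma-I'_\gamma)\,\partial F(J)]$. Here $J$ lists the
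other current coordinates, and $\partial F\in[-1,1]$ is the difference of $F$ in
the coordinate $\gamma$.

If we set $J_{\gamma'}=0$ for all $\gamma'\sim\gamma$, this expectation
vanishes by independence. So its absolute value is at most
$2\sum_{\gamma'\sim\gamma}\EE[(I_\gamma+I'_\gamma)J_{\gamma'}]$. Summing over
$\gamma$ gives $\TV(I,I')\le2W+4V$.

Finally, we add the non-simple cycles to $I$, and independent indicators with
means $2^{-|\gamma|}$ for the non-simple necklaces to $I'$. This costs at most
$W+V$, and counting by length then gives $\Theta$ and $(Z_1,\dots,Z_b)$.
\end{proof}

\subsection{From Balance to Total Variation}

For an integer $m$ with $b\le m\le N$, put $S_m(\xi)=\sum_{a\le m}a\xi_a$. Under
$Q$, this variable has mean at most $m$. It is independent of the event that
$\xi_a=0$ for all $a>m$, which has probability at least $m/N$. Taking $m=N/4$
and using Markov's inequality, we get
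\begin{equation}\label{eq:mass}
Q(S\le N/2)\ge1/8 .
\end{equation}

\begin{lemma}\label{lem:tv}
Let $\nu$ be a finite measure on $\Omega=\{S\le M\}$, where $M\ge N/2$. If
$b\le m\le N/8$, then
\[
\bigl\|\nu-\nu(\Omega)\,Q(\,\cdot\mid\Omega)\bigr\|_1
\le\frac{24N}{m}\,\Delta(\nu)+2\,\nu(S_m>N/4)+\frac{64m}{N}\,\nu(\Omega).
\]
\end{lemma}

\begin{proof}
Let $\varphi=\nu/Q$ on $\Omega$. By~\eqref{eq:balance},
\[
\Delta_a(\nu)=\sum_{\xi\in\Omega,\ \xi_a\ge1}\xi_a\,Q(\xi)\,
|\varphi(\xi)-\varphi(\xi-1_a)| .
\]
A Poisson variable $Z$ with mean at most $1$ satisfies
$\PP(Z\ge i)\le3\PP(Z=i)$. Removing the cycles of length $a$ one by one, we
therefore get
\begin{equation}\label{eq:remove}
\EE_Q\bigl[|\varphi(\xi)-\varphi(\xi-\xi_a1_a)|;\ \xi\in\Omega\bigr]\le3\Delta_a(\nu).
\end{equation}

Let $G=\Omega\cap\{S_m\le N/4\}$ and $G'=\{S=S_m\le N/4\}$. Then
$Q(G')\ge m/(2N)$. Take independent samples $\xi,\xi'$ from $Q$. For
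$b\le a\le N$, let $\xi^{(a)}$ agree with $\xi$ in the coordinates up to $a$,
and with $\xi'$ in the others. Each $\xi^{(a)}$ has law $Q$.

If $\xi\in G$ and $\xi'\in G'$, then every $\xi^{(a)}$ lies in $\Omega$. For
$a\ge m$ this holds because $\xi^{(a)}\le\xi$, and for $a<m$ because
$S(\xi^{(a)})\le N/2$. Consecutive vectors differ in one coordinate. Using
\eqref{eq:remove} twice for each $a$, we obtain
\[
\EE\bigl[|\varphi(\xi)-\varphi(\xi')|;\ \xi\in G,\ \xi'\in G'\bigr]\le6\Delta(\nu).
\]
So for some $\xi'\in G'$, the measure $\nu'=\varphi(\xi')\,Q|_G$ satisfies
\[
\|\nu-\nu'\|_1\le12(N/m)\Delta(\nu)+\nu(\Omega\setminus G).
\]
Replacing $\nu'$ by $\nu(\Omega)Q(\,\cdot\mid G)$ at most doubles this
distance. Finally, $Q(S_m>N/4)\le4m/N$, so~\eqref{eq:mass} gives
$\|Q(\,\cdot\mid G)-Q(\,\cdot\mid\Omega)\|_1\le64m/N$.
\end{proof}

\subsection{Combining the Two Ranges}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:couple}]
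Put $\widehat Q=Q(\,\cdot\mid S<N)$. By~\eqref{eq:balance}, we have
$kQ(S=k)=\sum_aQ(S=k-a)\le1$. Hence
\begin{equation}\label{eq:edge}
Q(N-y\le S<N)\le2y/N\qquad\text{for every integer }y\ge0 .
\end{equation}

Let $m=\lceil N^{119/120}\rceil$. The expected total length of the cycles of
length at most $y$ is $N\PP(L\le y)$. So by~\eqref{eq:apriori} and Markov's
inequality, outside an event of probability $\Ot(N^{-1/120})$ we have
\[
L>7t,\qquad S(\Theta)\le N/4,\qquad S_m(\Xi)\le N/4 .
\]
Apply Lemma~\ref{lem:tv} to each $\nu_\theta$ with $S(\theta)\le N/4$, and sum
over $\theta$. By Proposition~\ref{prop:defect}, the total error is
$\Ot(N^{1/120-1/60}+N^{-1/120})=\Ot(N^{-1/120})$.

By~\eqref{eq:mass} and~\eqref{eq:edge}, the law $Q(\,\cdot\mid\Omega_\theta)$
is within $O((S(\theta)+t)/N)$ of $\widehat Q$. The average of this bound over
$\Theta$ is $\Ot(N^{-1/10})$. Let $B$ be the law of $(Z_1,\dots,Z_b)$. Since
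$C=(\Theta,\Xi)$ unless $L\le b$, Theorem~\ref{thm:short} now yields
\begin{equation}\label{eq:product}
\TV\bigl(C,\ B\otimes\widehat Q\bigr)=\Ot(N^{-1/120}).
\end{equation}

Let $B^*$ be the law of independent $\operatorname{Poisson}(1/j)$ variables for
$j\le b$. If $B'$ is $B$ or $B^*$, then $S(\theta)$ has mean at most $b$ under
$B'$. By~\eqref{eq:edge}, the events $\{S(\theta)+S(\xi)<N\}$ and
$\{S(\xi)<N\}$ differ by at most $2b/N$ under $B'\otimes Q$. Therefore
\begin{equation}\label{eq:cond}
\TV\bigl((B'\otimes Q)(\,\cdot\mid S(\theta)+S(\xi)<N),\
B'\otimes\widehat Q\bigr)=O(b/N).
\end{equation}
Also, by the usual Poisson approximation to the binomial law,
\begin{equation}\label{eq:binpo}
\TV\bigl(Z_j,\operatorname{Poisson}(1/j)\bigr)
\le M_j4^{-j}+|M_j2^{-j}-1/j|=O(2^{-j/2}).
\end{equation}
So the law of $(Z_1,\dots,Z_N)$ is within $O(2^{-b/2})$ of $B\otimes Q$. The
conditioning event has probability bounded away from zero, so
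\eqref{eq:product} and~\eqref{eq:cond} prove Theorem~\ref{thm:main}.

By~\eqref{eq:cauchy} and~\eqref{eq:cond}, the law of $C^*$ is within $O(b/N)$
of $B^*\otimes\widehat Q$. Use the same sample of $\widehat Q$ in both models,
and couple $B$ with $B^*$ coordinate by coordinate using~\eqref{eq:binpo}.
Together with~\eqref{eq:product}, this proves Theorem~\ref{thm:couple}.
\end{proof}

\section{Transferring the Classical Laws}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Put $S_Z=\sum_{j\le N}jZ_j$. For $k\le N$, the ratio
$\PP(S_Z=k)/\PP(S_Z=0)$ is the coefficient of $z^k$ in
$\prod_{j\ge1}(1+z^j/(2^j-1))^{M_j}$. By the necklace identity
$\prod_j(1-(z/2)^j)^{M_j}=1-z$, this product equals
\[
\frac{\Phi(z)}{1-z},\qquad
\Phi(z)=\prod_{j\ge1}\Bigl(1+\frac{z^j(1-z^j)}{2^j(2^j-1)}\Bigr)^{M_j}.
\]
The function $\Phi$ is analytic for $|z|<\sqrt2$, and $\Phi(1)=1$. So the ratio
is $1+O((3/4)^k)$. Given $S_Z<N$, the law of $N-S_Z$ is therefore within
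$O(1/N)$ of uniform, and Theorem~\ref{thm:main} gives~(a).

(b) The mean number of cycles of length $j$ is $(N/j)\PP(L=j)$. Put
$m_1=\lceil N^{1-1/250}\rceil$.
\begin{itemize}
\item The lengths $j\le b$ are covered by Theorem~\ref{thm:short}.
\item For $b<j\le m_1$, apply Lemma~\ref{lem:meet} to one run of $j$ steps, with
$r=0$ and $\kappa=1$. It gives
$\PP(L=j)=N^{-1}(1+\Ot(j/N+N^{-1/2}))$.
\item By~(a), the lengths $j>m_1$ contribute
$\sum_{m_1<j\le N}1/j+O\bigl((N/m_1)N^{-1/125}\bigr)$.
\end{itemize}
The errors in the second range total $\Ot(m_1/N)$, which would leave a power of
$n$ in the result. To remove it, use the cutoff $\lceil N^{1-1/240}\rceil$ in
place of $m_1$, and note that by~\eqref{eq:product} the error in~(a) is in fact
$\Ot(N^{-1/120})$. All errors are then $\Ot(N^{-1/240})=O(N^{-1/250})$, and
adding the three ranges gives~(b).

(c) For the uniform permutation $\pi^*$, with $K^*$ cycles, these two limits are
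the theorems of Goncharov~\cite{Gon} and of Erd\H os and Tur\'an~\cite{ET}. Fix
$k$, and use the coupling of Theorem~\ref{thm:couple}. With probability
$1-O(2^{-k/2})-o(1)$, the unmarked cycles longer than $k$ have the same lengths
in both models. On this event
\[
|K-K^*|\le\sum_{j\le k}(C_j+C_j^*),\qquad
|\log\operatorname{ord}\pi-\log\operatorname{ord}\pi^*|\le\log N+\log k! .
\]
For fixed $k$, the first bound is tight as $n\to\infty$, and the second is
$o(\log^{3/2}N)$. Let $n\to\infty$ and then $k\to\infty$.
\end{proof}

The identity $\Phi(1)=1$ gives a check on the model. Under the conditioned law
in Theorem~\ref{thm:main}, there is a single cycle with probability
$(1+O(1/N))/N$. For the register, de Bruijn's count~\cite{dB} shows that this
probability is exactly $1/N$. Our error term is too large to detect so rare an
event, and we do not know how far the agreement extends to other events of this
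size.

\end{document}
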